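\documentclass[10pt,a4paper,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ext}{Theorem}
\renewcommand{\theext}{\Alph{ext}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\M}{\mathrm{M}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{Isolated Critical Points of Minimizers of Non-Differentiable
Functionals: the Critical Dimension is Eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider minimizers of $\int f(|\na u|)\,dx$ in $\R^N$, where $f$ is
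strictly convex and $f'(0)>0$. Cecchini and Magnanini proved that, in the
plane, a $C^1$ minimizer has no isolated critical points. We prove that
this holds precisely when $N\le7$. In these dimensions, with no further
assumption on $f$, each critical point lies in a non-trivial continuum of
critical points, and the direction of $\na u$ is continuous up to the
critical set. For every $N\ge8$ we construct minimizers with exactly one
critical point.
\end{abstract}

\begin{center}
{\scriptsize\textbf{MSC:} 35B38, 35J70, 35B65, 49Q05.}
\end{center}

\section{Introduction}

\subsection{Motivations: beyond the plane.}
Let $\Om$ be an open subset of $\R^N$, $N\ge2$. This paper is about the
zeros of the gradient of minimizers of
\begin{equation}\label{J}
\cJ(u)=\int_\Om f(|\na u|)\,dx
\end{equation}
when $f'(0)>0$, so that the integrand has a conical point at $\na u=0$.
The two standard examples are
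\begin{equation}\label{models}
f'(\rho)=\sqrt{1+\rho^2}
\qquad\text{and}\qquad
f(\rho)=\rho+\frac{\rho^p}{p},\quad p>1.
\end{equation}
The first comes from complex-valued solutions of the eikonal equation
\cite{MT}. The second appears in models of Bingham fluids and of crystal
surfaces (see \cite{Ts}).

For $N=2$ and the first example, Magnanini and Talenti \cite{MT} found
that classical extremals, unlike harmonic functions, have no isolated
critical points. Cecchini and Magnanini \cite[Theorem 1.1]{CM} extended this
to $C^1$ minimizers in the plane, for all strictly convex
$f\in C^1([0,\infty))\cap C^{2,\lambda}_{loc}((0,\infty))$ with $f'(0)>0$.
Their proof uses a stream function and the winding number of $\na u$, and
they point out that higher dimensions call for another method.

Later work has concerned the continuity of $\na u$. By results of Colombo
and Figalli \cite{CF} and Mooney \cite{Mo}, Lipschitz minimizers are $C^1$
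in every dimension if $f''$ is continuous and positive on $(0,\infty)$.
Tsubouchi \cite{Ts} treats the second example in \eqref{models} with a
source term. In the plane much more degenerate equations can be handled;
see De Silva and Savin \cite{DS} and Lamy and Tione \cite{LT}. The
continuity of $\na u$, however, gives no information on its direction near
a point where it vanishes. To our knowledge, the question of isolated
critical points has remained open for every $N\ge3$.

\subsection{Main results.}
Throughout, $f:[0,\infty)\to\R$ satisfies
\begin{equation}\label{f}
f\ \text{is strictly convex},\qquad f'(0)>0,
\end{equation}
where $f'$ is the right derivative. A \emph{minimizer} is a locally
Lipschitz function $u$ on $\Om$ such that
$\int_\Om\{f(|\na u+\na\varphi|)-f(|\na u|)\}\,dx\ge0$ for all Lipschitz
$\varphi$ with compact support in $\Om$. This includes the solutions of the
Dirichlet problem studied in \cite{CM}.

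\begin{thm}\label{main}
Let $2\le N\le7$ and let $f$ satisfy \eqref{f}. Let $x_0$ be a critical
point of a $C^1$ minimizer $u$. Then, for all small $r>0$, there is a compact
connected set of critical points of $u$ that contains $x_0$ and meets
$\pa B_r(x_0)$.

In particular, $u$ has no isolated critical points.
\end{thm}

No smoothness or quantitative ellipticity is required of $f$. If
\begin{equation}\label{f2}
f\in C^2((0,\infty)),\qquad f''>0\ \text{ on }(0,\infty),
\end{equation}
then every minimizer is $C^1$, as recalled above.
Theorem \ref{main} rests on the following regularity result.

\begin{thm}\label{direction}
Let $2\le N\le7$ and let $f$ satisfy \eqref{f}. Suppose that a minimizer $u$
is differentiable at $x_0$ and that $\na u(x_0)=0$. Then there is a unit
vector $\nu$ such that, for every $\theta<1$,
\[
\pa_\nu u\ge\theta\,|\na u|\quad\text{a.e.\ in some neighborhood of }x_0.
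\]
\end{thm}

It follows that the sets $\{u>t\}$ and $\{u<t\}$ of a $C^1$ minimizer have
$C^1$ boundary for \emph{every} $t$, critical values included
(Corollary \ref{levels}).

The bound on the dimension is optimal.

\begin{thm}\label{examples}
Let $N\ge8$ and let $f$ satisfy \eqref{f} and \eqref{f2}. If $N$ is odd,
assume also that
\begin{equation}\label{f3}
f\in C^3((0,\infty)),\qquad \lim_{\rho\to0^+}\rho^2f'''(\rho)=0.
\end{equation}
Then there is a $C^1$ minimizer in a neighborhood of the origin of $\R^N$
whose only critical point is the origin.
\end{thm}

Both examples in \eqref{models} satisfy \eqref{f2} and \eqref{f3}. For
each of them, therefore, \emph{minimizers with an isolated critical point
exist if and only if $N\ge8$}. We have not been able to remove \eqref{f3} in
odd dimensions. It is not needed to identify $8$ as the first dimension in
which Theorem \ref{main} fails.

The proof of Theorem \ref{main}, in Section \ref{low}, has three steps.
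\begin{enumerate}[(i)]
\item Blow-ups of the level sets at a critical point minimize area. Hence
they are flat if $N\le7$, and $u$ is monotone in a cone of directions for
increments that are not too short.
\item Such approximate monotonicity implies true monotonicity, in every
dimension.
\item Then $|\na u|$ is comparable to a directional derivative, and the
latter obeys a minimum principle.
\end{enumerate}
The difficulty lies in (ii), since the ellipticity of the equation is not
controlled at any scale. The strategy of improving $\ep$-monotonicity is
due to Caffarelli \cite{Ca}; see also \cite{CC}. We carry it out by means of
an integral inequality in doubled variables (Lemma \ref{doubling}), which is
related to the methods of Kruzhkov \cite{Kr} and of Ishii and Lions
\cite{IL}. We test it with an explicit divergence-free positive tensor, of
the kind that arises in gas dynamics \cite{Se}.

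Theorem \ref{examples} is proved in Section \ref{high}. The examples are
modelled on the area-minimizing cones of Simons \cite{Si,BDG} and Lawson
\cite{La}. We borrow the quartic polynomials with which De Philippis and
Paolini \cite{DP} and De Philippis and Maggi \cite{DM} sub-calibrate these
cones.

\section{Critical points in dimension at most seven}\label{low}

In this section we prove Theorems \ref{direction} and \ref{main}. We
normalize $f$ so that $f'(0)=1$ and set $F(p)=f(|p|)$. The function $F$ is
strictly convex on $\R^N$.

Let $B$ be a ball and $\Lambda\ge1$. We call $(u,z)$ a
\emph{$\Lambda$-pair} in $B$ if $u$ is Lipschitz, $z$ is a measurable vector
field with $|z|\le\Lambda$ and $\dv z=0$ in distributions, and, for all $x,y$
outside a null set,
\begin{subequations}
\begin{gather}
z(x)\cdot\na u(x)=|z(x)|\,|\na u(x)|\ge|\na u(x)|,\label{z1}\\
\big(|z(x)|-|z(y)|\big)\big(|\na u(x)|-|\na u(y)|\big)\ge0.\label{z2}
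\end{gather}
\end{subequations}
This notion is invariant under rigid motions, under the scaling
$(u(rx)/r,\,z(rx))$, and under $(u,z)\mapsto(-u,-z)$.

\begin{lemma}\label{stress}
Let $u$ be a minimizer and let $B\subset\subset\Om$ be a ball. There is a
bounded field $z$ in $B$ with $\dv z=0$ and $z\in\pa F(\na u)$ a.e. In
particular $|z|\le f'(|\na u|)$ a.e., and $(u,z)$ is a $\Lambda$-pair for
some $\Lambda$.
\end{lemma}

\begin{proof}
Let $F'(p;\xi)$ be the one-sided derivative of $F$ at $p$ in the direction
$\xi$. The functional $\xi\mapsto\int_BF'(\na u;\xi)\,dx$ is sublinear and
continuous on $L^1(B;\R^N)$. By minimality it is non-negative on gradients
of test functions. The Hahn--Banach theorem gives a linear functional below
it that vanishes on these gradients. The field $z\in L^\infty$ representing
this functional satisfies $\dv z=0$ and, a.e., $z\cdot\xi\le F'(\na u;\xi)$
for all $\xi\in\R^N$. That is, $z\in\pa F(\na u)$.

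Thus $|z|\le1$ where $\na u=0$. Elsewhere $z$ is a positive multiple of
$\na u$, and $|z|$ lies between the one-sided derivatives of $f$ at
$|\na u|$. This gives \eqref{z1} and \eqref{z2}.
\end{proof}

The next lemma is the usual density estimate.

\begin{lemma}\label{density}
Let $(u,z)$ be a $\Lambda$-pair in $B$ and let $E=\{u>t\}$. For every
Lipschitz $\eta\ge0$ with compact support in $B$,
\begin{equation}\label{per}
\int\eta\,d|D\chi_E|\le-\int_Ez\cdot\na\eta\,dx.
\end{equation}
Moreover, there is $c=c(N,\Lambda)>0$ such that
\begin{equation}\label{dens}
|E\cap B_r(x)|\ge c\,r^N\qquad\text{if }x\in E\text{ and }B_r(x)\subset B.
\end{equation}
Estimate \eqref{dens} also holds for $E=\{u<t\}$.
\end{lemma}

\begin{proof}
Let $w_\delta=\min\{(u-t)^+/\delta,1\}$. By \eqref{z1},
\[
\int\eta|\na w_\delta|\le\int\eta\,z\cdot\na w_\delta
=-\int w_\delta\,z\cdot\na\eta ,
\]
and \eqref{per} follows as $\delta\to0$. The Sobolev inequality then gives
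$\|\eta\chi_E\|_{N/(N-1)}\le C\int_E|\na\eta|$. Hence
$V(r)=|E\cap B_r(x)|$ satisfies $V^{1-1/N}\le CV'$ a.e. Since $E$ is open,
$V(r)>0$ for $r>0$, and integration yields \eqref{dens}. For the last
assertion, consider $(-u,-z)$.
\end{proof}

We now come to the inequality in doubled variables.

\begin{lemma}\label{doubling}
Let $(u,z)$ be a $\Lambda$-pair in $B_2$. Let $\beta\in C^1(\R)$ be
non-negative and non-decreasing, and set
\[
g(m,h)=\beta\big(u(m-h)-u(m+h)\big),\qquad m,h\in B_1.
\]
Let $\eta(m)\ge0$ be a function and $A(h)$ a symmetric matrix field, both
Lipschitz with compact support in $B_1$. If $A(h)\ge\lambda(h)I$ with
$\lambda\ge0$, then
\begin{equation}\label{doub}
\iint\lambda\,\eta\,|\na_hg|\,dm\,dh\le
\Lambda\iint g\,\big\{\eta\,|\dv A|+(\tr A)\,|\na\eta|\big\}\,dm\,dh.
\end{equation}
\end{lemma}

\begin{proof}
Let $p_1,z_1$ be the values of $\na u,z$ at $m-h$, and $p_2,z_2$ their
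values at $m+h$. Put $Z^\pm=z_1\pm z_2$ and $b=\tr A$. In distributions,
\[
\pa_{h_j}Z^+_i+\pa_{m_j}Z^-_i=0\quad(i,j=1,\dots,N),
\qquad\dv_mZ^-=0.
\]
We test the first identities with $A_{ij}\eta g$ and sum over $i,j$. We test
the last one with $b\eta g$. This gives
\begin{gather*}
\iint\big\{\eta\,Z^+\!\cdot A\na_hg+\eta g\,Z^+\!\cdot\dv A
+Z^-\!\cdot A\na_m(\eta g)\big\}=0,\\
\iint b\,Z^-\!\cdot\na_m(\eta g)=0.
\end{gather*}
Since $\na_hg=-\beta'\,(p_1+p_2)$ and $\na_mg=\beta'\,(p_1-p_2)$,
subtraction yields
\begin{equation}\label{ident}
\iint\eta\,\beta'\,S=
\iint g\,\big\{\eta\,Z^+\!\cdot\dv A-Z^-\!\cdot(bI-A)\na\eta\big\},
\end{equation}
where, with $Q=bI-2A$,
\begin{align*}
S&=Z^+\!\cdot A(p_1+p_2)+Z^-\!\cdot(bI-A)(p_1-p_2)\\
&=b\,(z_1\cdot p_1+z_2\cdot p_2)-z_1\cdot Qp_2-z_2\cdot Qp_1 .
\end{align*}
As $N\ge2$, the eigenvalues of $A$ lie in $[\lambda,b-\lambda]$. So the
operator norm of $Q$ is at most $b-2\lambda$. By \eqref{z2},
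\[
|z_1||p_2|+|z_2||p_1|\le|z_1||p_1|+|z_2||p_2|.
\]
Together with \eqref{z1}, this shows that
\[
S\ge2\lambda\,\big(|z_1||p_1|+|z_2||p_2|\big)\ge2\lambda\,|p_1+p_2|.
\]
Hence $\beta'S\ge2\lambda|\na_hg|$. Finally $|Z^\pm|\le2\Lambda$ and
$0\le bI-A\le bI$, so \eqref{doub} follows from \eqref{ident}.
\end{proof}

Write $h=(h',h_N)$ with $h'\in\R^{N-1}$. We say that $u$ has the property
$\M(a,\ep,r)$ if
\[
u(m+h)\ge u(m-h)\qquad\text{whenever}\quad
|m|\le r,\quad|h'|\le a\,h_N,\quad\ep\le h_N\le2\ep.
\]

\begin{lemma}\label{step}
For every $a_0\ge1$ there is $\ep_0=\ep_0(N,\Lambda,a_0)>0$ with the
following property. Let $(u,z)$ be a $\Lambda$-pair in $B_2$, and let
$1\le a\le a_0$, $\frac12\le r\le1$, $0<\ep\le\ep_0$ and $\kappa=\ep^{1/3}$.
Then $\M(a,\ep,r)$ implies $\M(a-3\kappa,\,\ep/2,\,r-2\kappa)$.
\end{lemma}

\begin{proof}
The positive constants $c,C$ below depend only on $N,\Lambda,a_0$, and
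$\ep_0$ is taken small in terms of the same quantities. Put $n=N-1$.

\emph{Step 1: two test fields.} For $0<h_N\le2\ep$ define
\begin{gather*}
R=R(h_N)=(a-2\kappa)\,h_N+\frac{\kappa}{\ep}\,h_N^2,\qquad
\xi=\frac{h'}{R},\qquad\Theta=(1-|\xi|^2)^+,\\
\omega=R^{-n}\,\Theta,\qquad P=\tfrac14R''R^{1-n}\,\Theta^2,\qquad
v=(R'\xi,\,1).
\end{gather*}
We have $R\le ah_N\le1$, $\frac12\le R'\le C$ and $R''=2\kappa/\ep$. In
particular $\omega$ vanishes unless $|h'|\le ah_N$, and
$P=\frac14RR''\Theta\,\omega\le\omega$. Also, $\int\omega\,dh'$ is a
dimensional constant. Direct computation gives
\[
(v\cdot\na)\xi=0,\qquad\dv v=\frac{nR'}{R},\qquad
(v\cdot\na)v=(R''\xi,0),\qquad\na_{h'}P=-R''\omega\,\xi .
\]
Hence $\dv(\omega v)=0$ and $\dv(Pv)=PR'/R$.

Let $I'=\mathrm{diag}(1,\dots,1,0)$ and
\[
A_0=\omega\,v\otimes v+P\,I',\qquad Y=P\,\big\{2(n+4)\,v-(\xi,0)\big\}.
\]
Both fields are locally Lipschitz for $0<h_N\le2\ep$. Where $\Theta>0$ we
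have $|v|\le C$ and $v_N=1$, so that $v\otimes v+I'\ge cI$. Therefore
\begin{equation}\label{A0}
\dv A_0=0,\qquad cP\,I\le A_0\le C\omega\,I,\qquad|Y|\le CP.
\end{equation}
Moreover,
\begin{equation}\label{Y}
\dv Y=\big\{2(n+4)R'-n\big\}\frac PR+R''\omega|\xi|^2
\ge R''\omega\,(\Theta+|\xi|^2)=\frac{2\kappa}{\ep}\,\omega .
\end{equation}

\emph{Step 2: few pairs of points are in the wrong order.}
Let $g$ be as in Lemma \ref{doubling}, with $0\le\beta\le1$ and $\beta=0$
on $(-\infty,0]$. Let $\eta\ge0$ be Lipschitz with compact support in $B_r$.
For $0<\tau<\ep/2$, let $\zeta(h_N)$ equal $1$ on $[2\tau,\ep]$, vanish
outside $[\tau,2\ep]$, and be affine on the two remaining intervals.

By $\M(a,\ep,r)$, the product $\eta\,\omega\,g$ vanishes for
$\ep\le h_N\le2\ep$. Since $g$ is Lipschitz and $g(m,0)=0$, it follows that
$\iint|\zeta'|\,\eta\,\omega\,g\to0$ as $\tau\to0$. We integrate \eqref{Y}
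against $\zeta\eta g$, and then apply \eqref{doub} with $A=\zeta A_0$. In
view of \eqref{A0} we obtain, as $\tau\to0$,
\[
\frac{\kappa}{\ep}\iint\eta\,\omega\,g\le C\iint\eta\,P\,|\na_hg|
\le C\iint|\na\eta|\,\omega\,g ,
\]
where the integrals in $h$ extend over $0<h_N<2\ep$.

Now let $\beta$ increase to $\chi_{(0,\infty)}$. The inequality between the
first and last terms then holds with $g$ replaced by the characteristic
function $\chi$ of $\{u(m-h)>u(m+h)\}$. Set
\[
\mu(\ell)=\int_{|m|<\ell}\ \int_{0<h_N<2\ep}\omega\,\chi\,dh\,dm .
\]
Choosing radial cut-offs $\eta$, we find that
$(\kappa/\ep)\,\mu\le C\mu'$ a.e.\ in $(0,r)$. As $\mu(r)\le C$,
\begin{equation}\label{upper}
\mu(r-\kappa)\le Ce^{-c\kappa^2/\ep}=C\exp\big(-c\,\ep^{-1/3}\big).
\end{equation}

\emph{Step 3: one such pair produces many.}
Suppose that the conclusion fails. Then $u(m_0-h_0)>t>u(m_0+h_0)$ for some
$t,m_0,h_0$ with
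\[
|m_0|\le r-2\kappa,\qquad|h_0'|\le(a-3\kappa)\,h_{0,N},\qquad
\ep/2\le h_{0,N}\le\ep.
\]
Let $d=\kappa\ep/(8a_0)$ and consider points
\[
x\in\{u>t\}\cap B_d(m_0-h_0),\qquad y\in\{u<t\}\cap B_d(m_0+h_0).
\]
By \eqref{dens}, the corresponding pairs
$(m,h)=\big(\frac{x+y}2,\frac{y-x}2\big)$ fill a set of measure at least
$c\,d^{2N}$. On this set $\chi=1$, $|m|<r-\kappa$ and $|h-h_0|<d$. Hence
$0<h_N<2\ep$ and
\[
R(h_N)-|h'|\ge\kappa\,h_{0,N}-(a+1)d\ge\kappa\ep/4 .
\]
Since $R\le1$, this gives $\omega\ge1-|\xi|\ge\kappa\ep/4$. Thus
$\mu(r-\kappa)\ge c\,(\kappa\ep)^{2N+1}$, which contradicts \eqref{upper} if
$\ep_0$ is small.
\end{proof}

\begin{prop}\label{flat}
For every $a\ge2$ there is $\ep=\ep(N,\Lambda,a)>0$ such that, if $(u,z)$ is
a $\Lambda$-pair in $B_2$ and $\M(a,\ep,1)$ holds, then
\[
\pa_Nu\ge(a-1)\,|\na_{x'}u|\qquad\text{a.e.\ in }B_{1/2}.
\]
\end{prop}

\begin{proof}
Let $\ep_j=2^{-j}\ep$, where $\ep\le\ep_0(N,\Lambda,a)$ is so small that
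$\sum_{j\ge0}\ep_j^{1/3}\le\frac14$. Iterating Lemma \ref{step}, we get
$\M(a-1,\ep_j,\frac12)$ for all $j$. Hence $\na u\cdot h\ge0$ for
$|h'|\le(a-1)h_N$, at every point of $B_{1/2}$ where $u$ is differentiable.
\end{proof}

The dimension enters only through the following classical result of
Fleming, De Giorgi, Almgren and Simons (see \cite{Si} and
\cite[Ch.~17]{Gi1}).

\begin{ext}\label{bernstein}
Let $N\le7$ and let $E\subset\R^N$ minimize perimeter under compactly
supported perturbations. Then, up to a null set, $E$ is empty, a half-space,
or $\R^N$.
\end{ext}

\begin{proof}[Proof of Theorem \ref{direction}]
Assume that $x_0=0$ and $u(0)=0$, and take $z$ from Lemma \ref{stress}. For
a sequence $r_j\to0^+$, let $u_j(x)=u(r_jx)/r_j$ and $z_j(x)=z(r_jx)$. These
are $\Lambda$-pairs in balls that exhaust $\R^N$, and $u_j\to0$ locally
uniformly. For every cut-off function $\eta\ge0$,
\[
\int\eta|\na u_j|\le\int\eta\,z_j\cdot\na u_j
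=-\int u_j\,z_j\cdot\na\eta\to0 .
\]
Since $|z_j|\le f'(|\na u_j|)$ and $f'(\rho)\to1$ as $\rho\to0^+$, we have
$(|z_j|-1)^+\to0$ in $L^1_{loc}$. So, along a subsequence, $z_j$ converges
weakly$^*$ to a field $z_\infty$ with $\dv z_\infty=0$ and $|z_\infty|\le1$.

Let $t_j$ be any real numbers. By \eqref{per}, a subsequence of the sets
$\{u_j>t_j\}$ converges in $L^1_{loc}$. We call any $E$ obtained in this
way a \emph{limit set}. Suppose that $E'$ differs from $E$ only in a compact
subset of a ball $B$, and choose a cut-off $\eta\ge0$ equal to $1$ on $B$.
Passing to the limit in \eqref{per}, we get
\[
\int\eta\,d|D\chi_E|\le-\int_Ez_\infty\cdot\na\eta
=-\int_{E'}z_\infty\cdot\na\eta\le\int\eta\,d|D\chi_{E'}| ;
\]
the last inequality is seen by mollifying $z_\infty$. Thus $E$ minimizes
perimeter, and Theorem \ref{bernstein} applies to it.

If some limit set is a half-space, we pass to a subsequence that produces
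it, and rotate the coordinates so that its inner normal is $e_N$. The
superlevel sets of $u_j$ are nested, so every limit set of this subsequence
contains that half-space or is contained in it. Hence, in all cases, we may
assume that each limit set has the form $\{x_N>\gamma\}$ with
$\gamma\in[-\infty,\infty]$.

Fix $a\ge2$ and let $\ep$ be given by Proposition \ref{flat}. We claim that
$u_j$ satisfies $\M(a,\ep,1)$ for large $j$. Otherwise, along a subsequence,
\[
u_j(x^j)>t_j>u_j(y^j),\qquad x^j\to x,\quad y^j\to y,\quad y_N-x_N\ge2\ep,
\]
and $\{u_j>t_j\}$ converges to some $\{x_N>\gamma\}$. By \eqref{dens}, this
set has positive measure in every ball about $x$, and its complement has
positive measure in every ball about $y$. Then $y_N\le\gamma\le x_N$, which
is absurd.

Proposition \ref{flat} now gives $\pa_Nu\ge(a-1)|\na_{x'}u|$ a.e.\ in
$B_{r_j/2}$ for large $j$. As $a$ is arbitrary, the theorem holds with
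$\nu=e_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{direction}, $\pa_\nu u\ge\frac12|\na u|$ in some ball
$B=B_{r_0}(x_0)\subset\subset\Om$. Let $z$ be given by Lemma \ref{stress}.
We first show that every open set $\cU$ with $x_0\in\cU\subset\subset B$ has
a critical point on its boundary.

If not, then $\pa_\nu u\ge\delta>0$ near $\pa\cU$. For small $s>0$, the
function
\[
\varphi(x)=\big(u(x)+\delta s-u(x+s\nu)\big)^+,\qquad x\in\cU,
\]
therefore has compact support in $\cU$. As $\dv z=0$,
\[
\int_{\{\varphi>0\}}\big(z(x)-z(x+s\nu)\big)\cdot
\big(\na u(x)-\na u(x+s\nu)\big)\,dx=0 .
\]
Since $\pa F$ is strictly monotone, $\na\varphi=0$ a.e., and so
$\varphi\equiv0$. Letting $s\to0$ gives $\pa_\nu u(x_0)\ge\delta$, a
contradiction.

Now let $r<r_0$, and let $K$ be the compact set of critical points in
$\overline{B_r(x_0)}$. Suppose that the connected component of $x_0$ in $K$
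does not meet $\pa B_r(x_0)$. This component is the intersection of the
relatively open and closed subsets of $K$ containing $x_0$. By compactness,
one such subset $K'$ lies in $B_r(x_0)$. A small neighborhood $\cU$ of $K'$
then has no critical point on its boundary, which we have just excluded.
\end{proof}

\begin{cor}\label{levels}
Let $2\le N\le7$, let $f$ satisfy \eqref{f} and let $u$ be a $C^1$ minimizer.
For every $t\in\R$, the sets $\Om\cap\pa\{u>t\}$ and $\Om\cap\pa\{u<t\}$ are
(possibly empty) hypersurfaces of class $C^1$.
\end{cor}

\begin{proof}
Let $\Sigma$ be one of these sets and $x_0\in\Sigma$. The conclusion of
Theorem \ref{direction} holds at $x_0$; this is trivial if
$\na u(x_0)\ne0$. So, given $a>0$, near $x_0$ the function $u$ is
non-decreasing in all directions $\nu+e$ with $e\perp\nu$ and $|e|\le a$.
Hence $\Sigma$ is locally a graph over $\nu^\perp$, whose Lipschitz constant
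in $B_r(x_0)$ tends to $0$ with $r$. Since this is true at every
$x_0\in\Sigma$, tangent planes exist everywhere and vary continuously.
\end{proof}

\section{Minimal Cones and Isolated Critical Points}\label{high}

In this section we prove Theorem \ref{examples}, so $f$ satisfies
\eqref{f} and \eqref{f2}. We need two known results. The first is a special
case of the main regularity theorem of \cite{Mo}; see also \cite{CF}.

\begin{ext}\label{C1}
Let $F:\R^N\to\R$ be convex, and of class $C^2$ with $\na^2F>0$ in
$\R^N\setminus\{0\}$. Then Lipschitz minimizers of $\int F(\na u)\,dx$ are of
class $C^1$ in the interior.
\end{ext}

If moreover $f\in C^3((0,\infty))$, the theory of uniformly elliptic
equations shows that a minimizer is $C^2$ near each point where
$\na u\ne0$.

The second result summarizes the Hilbert--Haar theory \cite[Ch.~1]{Gi2}. A
Lipschitz function is a \emph{supersolution} (\emph{subsolution}) in an open
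set $D$ if its energy in $D$ does not decrease when we add a non-negative
(non-positive) Lipschitz function vanishing on $\pa D$.

\begin{ext}\label{haar}
Let $\Om$ be bounded and let $u_0$ be $L$-Lipschitz on $\pa\Om$. Among the
$L$-Lipschitz extensions of $u_0$ to $\overline\Om$, exactly one, $u$,
minimizes $\cJ$. Furthermore:
\begin{enumerate}[(i)]
\item if $w$ is an $L$-Lipschitz supersolution in $D\subset\Om$ and $u\le w$
on $\pa D$, then $u\le w$ in $D$, and symmetrically for subsolutions;
\item if $L'<L$ and $|u(x)-u(y)|\le L'|x-y|$ for all $x\in\overline\Om$ and
$y\in\pa\Om$, then $u$ is $L'$-Lipschitz and minimizes $\cJ$ among all
Lipschitz extensions of $u_0$.
\end{enumerate}
\end{ext}

As in \cite{CM}, let $\alpha(\rho)=\rho f''(\rho)/f'(\rho)$. Where $w$ is
$C^2$ and $\na w\ne0$, the divergence of $\na F(\na w)$ is a positive
multiple of
\[
\cL w=\Delta w-\big(1-\alpha(|\na w|)\big)\,
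\frac{\na^2w\,\na w\cdot\na w}{|\na w|^2}.
\]
Suppose that $w$ is Lipschitz and that, outside a linear subspace of
codimension at least $2$, it is $C^2$ with $\na w\ne0$ and $\cL w\le0$. Then
$w$ is a supersolution: the field $\na F(\na w)$ is bounded, so the subspace
can be removed by a cut-off. The same holds for subsolutions, with
$\cL w\ge0$.

Let $N=k+l+2$. We write points as $X=(x,y)\in\R^{k+1}\times\R^{l+1}$ and
put $s=|x|$, $t=|y|$. For $w=w(s,t)$,
\begin{equation}\label{reduced}
\cL w=a\,w_{ss}+2d\,w_{st}+b\,w_{tt}+k\,\frac{w_s}{s}+l\,\frac{w_t}{t},
\end{equation}
where, with $\rho=|\na w|$,
\[
\cA=\begin{pmatrix}a&d\\ d&b\end{pmatrix}
=I-\frac{1-\alpha(\rho)}{\rho^2}\,(w_s,w_t)\otimes(w_s,w_t)
\]
is positive definite. We extend such functions evenly in $s$ and $t$. On the
axes, $w_s/s$ and $w_t/t$ are to be read as $w_{ss}$ and $w_{tt}$. A $C^1$
function of this form is even in $X$, so the origin is always a critical
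point. The task is to exclude all others.

\begin{proof}[Proof of Theorem \ref{examples} for even $N$]
Take $k=l\ge3$ and set
\[
\underline u=s^4-t^4,\qquad\overline u=s-t,\qquad
\Om=\{(s+t)(s^2+t^2)<1\},\qquad\Om^+=\Om\cap\{s>t\}.
\]
Then $\underline u=\overline u$ on $\pa\Om$ and on $\{s=t\}$. For $s>t>0$,
\begin{align*}
\cL\overline u&=k\Big(\frac1s-\frac1t\Big)\le0,\\
\cL\underline u&=4(s^2-t^2)\Big\{k-\frac{3s^2t^2}{s^4-s^2t^2+t^4}\Big\}
+12\,\alpha(|\na\underline u|)\,\frac{s^8-t^8}{s^6+t^6}\ge0 .
\end{align*}
The last inequality uses $k\ge3$.

Let $L$ exceed the Lipschitz constants of $\underline u$ and $\overline u$
on $\overline\Om$, and let $u$ be given by Theorem \ref{haar} with
$u_0=s-t$. By uniqueness, $u=u(s,t)$ and $u(t,s)=-u(s,t)$. So $u=0$ on
$\{s=t\}$, and comparison gives
\begin{equation}\label{sandwich}
s^4-t^4\le u\le s-t\qquad\text{in }\overline{\Om^+}.
\end{equation}
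The reverse inequalities hold where $s<t$. By Theorems \ref{haar}(ii) and
\ref{C1}, $u$ is a $C^1$ minimizer.

For $0<\lambda<1$, the function $u_\lambda(X)=u(\lambda X)/\lambda$ is also an
$L$-Lipschitz minimizer in $\Om$. By \eqref{sandwich},
$u_\lambda\le s-t=u$ on $\pa\Om^+$. Hence $u_\lambda\le u$ in $\Om^+$.
Differentiating at $\lambda=1$, we get
\[
X\cdot\na u\ge u>0\qquad\text{in }\Om^+.
\]
By symmetry, $\na u\ne0$ wherever $s\ne t$. Where $s=t>0$, the first
inequality in \eqref{sandwich} gives $u_s\ge4s^3>0$.
\end{proof}

In odd dimensions no symmetry exchanges $s$ and $t$, and we estimate the
gradient by a two-point maximum principle instead. From now on
\[
k,l\ge3,\qquad|k-l|=1,
\]
and \eqref{f3} holds. Taylor's formula for $f'(2\rho)-f'(\rho)$ shows that
$\rho f''(\rho)\to0$ as $\rho\to0^+$. Since
$\rho\alpha'=\alpha-\alpha^2+\rho^2f'''/f'$, we have
\begin{equation}\label{alpha}
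\alpha(\rho)+|\rho\,\alpha'(\rho)|\to0\qquad\text{as }\rho\to0^+ .
\end{equation}

\begin{lemma}\label{G}
There is $\rho_0>0$ such that $\alpha\le1$ on $(0,\rho_0]$ and the following
holds. Fix $c,t>0$ and $V\ge ck^2t^3$. For $s\ge0$ let $U=cl^2s^3$ and
$\rho=(U^2+V^2)^{1/2}$, and let $a,b$ be the diagonal entries of $\cA$ for
the gradient $(U,-V)$. Then
\[
G(s)=\frac{(3a+k)\,cl^2s^2-lV/t}{b}
\]
is strictly increasing as long as $\rho\le\rho_0$. Also,
$G_0(s)=(3\alpha(U)+k)\,cl^2s^2$ is strictly increasing as long as
$0<U\le\rho_0$.
\end{lemma}

\begin{proof}
Let $\delta>0$ be small. By \eqref{alpha}, choose $\rho_0$ so that
$\alpha+|\rho\alpha'|\le\delta$ on $(0,\rho_0]$. The claim on $G_0$ follows
from $sG_0'=\big(6\alpha+2k+9U\alpha'(U)\big)cl^2s^2$.

For $s>0$ put
\[
\sigma=\frac{V^2}{\rho^2},\qquad\xi=\frac{lsV}{ktU},\qquad
\gamma=\rho\,\alpha'(\rho).
\]
Then $b=1-\sigma+\alpha\sigma$ and $a=1+\alpha-b$. Also,
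$s\,\pa_s\sigma=-6\sigma(1-\sigma)$ and $s\,\pa_s\alpha=3(1-\sigma)\gamma$.
Hence
\[
\frac{b\,G'}{cl^2s}=6a+2k+9(1-\sigma)\gamma
-3\sigma\,\frac{1-\sigma}{b}\,(2-2\alpha+\gamma)(3+3\alpha+k-k\xi).
\]
Since $a\ge\sigma$ and $0\le1-\sigma\le b$, we obtain
\begin{equation}\label{Gprime}
\frac{b\,G'}{cl^2s}\ge2k-6\sigma\,(2+k-k\xi)^+-C(k)\,\delta .
\end{equation}
It thus suffices to consider $0\le\xi\le1+2/k$. The condition
$V\ge ck^2t^3$ reads $V^2/U^2\le k\xi^3/l$, that is,
$\sigma\le k\xi^3/(l+k\xi^3)$. Therefore
\[
2k-6\sigma\,(2+k-k\xi)\ge2k\,\frac{l-(2k+6)\xi^3+3k\xi^4}{l+k\xi^3}.
\]
The minimum of the last numerator is $l-k\big(\frac{k+3}{2k}\big)^4$. If
$l=k+1$, this is at least $1$. If $l=k-1$, then $k\ge4$, and it is at least
$k\{\frac34-(\frac78)^4\}>0$. So the right-hand side of \eqref{Gprime} is
positive when $\delta$ is small in terms of $k$ and $l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples} for odd $N$]
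Choose $\rho_0$ so that Lemma \ref{G} holds for both $(k,l)$ and $(l,k)$.
Set
\[
\ep=\frac{\rho_0}5,\qquad c=\frac{\ep}{N^2},\qquad
\psi=\frac c4\,(l^2s^4-k^2t^4),\qquad\Om=\{s<1,\ t<1\}.
\]
Note that $ck^2$ and $cl^2$ are at most $\ep/4$. Let $u=u(s,t)$ be given by
Theorem \ref{haar} with $u_0=\ep(s^2-t^2)$ and $L=6\ep$. The whole setting is
symmetric under exchanging $(s,k)$ with $(t,l)$ and changing the signs of
$u$ and $\psi$.

\emph{Step 1: barriers.} The functions
\begin{align*}
w_1^+&=\ep(1-t^2)+\tfrac c4\,l^2(s^4-1), & w_2^+&=\ep(s^2+1-2t^2),\\
w_1^-&=\ep(s^2-1)+\tfrac c4\,k^2(1-t^4), & w_2^-&=\ep(2s^2-1-t^2)
\end{align*}
are $5\ep$-Lipschitz in $\Om$, so for each of them $0<a,b\le1$ in
\eqref{reduced}. Away from the origin,
\[
\cL w_1^+\le(3+k)cl^2-2l\ep<0,\qquad\cL w_2^+\le2\ep(1+k-2l)<0,
\]
and symmetrically $\cL w_i^->0$. On $\pa\Om$ we have
$w_i^-\le u_0\le w_i^+$, so $w_i^-\le u\le w_i^+$ in $\Om$ for $i=1,2$.
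Moreover $w_1^+=w_2^-$ on $\{s=1\}$ and $w_2^+=w_1^-$ on $\{t=1\}$. By
Theorems \ref{haar}(ii) and \ref{C1}, $u$ is a $C^1$ minimizer with
$|\na u|\le\rho_0$.

Put $v=u-\psi$. The inequalities $w_1^-\le u\le w_1^+$ say that
\begin{equation}\label{bdry}
v(s,1)\le v(s,t)\le v(1,t).
\end{equation}
Also, $v(s,1)$ is non-decreasing in $s$ and $v(1,t)$ is non-increasing in
$t$, on $[0,1]$.

\emph{Step 2: monotonicity of $v$.} We claim that, for points
$P_i=(s_i,t_i)\in[0,1]^2$,
\begin{equation}\label{claim}
v(P_2)\ge v(P_1)\qquad\text{if }s_1\le s_2\text{ and }t_1\ge t_2 .
\end{equation}
This gives $u_s\ge cl^2s^3$ and $-u_t\ge ck^2t^3$, which proves the theorem.

Suppose that $v(P_2)-v(P_1)$ has a negative minimum over such pairs, and
fix a minimizing pair. If $s_2=1$, Step 1 gives
$v(P_1)\le v(1,t_1)\le v(P_2)$. So $s_2<1$, and likewise $t_1<1$. Since
$P_1\ne P_2$, by symmetry we may assume that $s_1<s_2$. There are three
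cases.

\smallskip
(a) $t_1>t_2$. Then $v$ has a local maximum at $P_1$ and a local minimum at
$P_2$. Neither point is the origin, so $\na u=\na\psi\ne0$ at both, and $u$
is a classical solution of $\cL u=0$ near them. Thus
$\cL\psi(P_1)\ge0\ge\cL\psi(P_2)$.

For fixed $t>0$ we have $\cL\psi=b\,\{G(s)+\psi_{tt}\}$, where
$V=ck^2t^3$ and $\psi_{tt}$ does not depend on $s$. By Lemma \ref{G},
$\cL\psi(P_1)\ge0$ implies $\cL\psi(s_2,t_1)>0$. Symmetrically,
$\cL\psi(P_2)\le0$ implies $\cL\psi(s_2,t_1)<0$. This is a contradiction.

\smallskip
In the other two cases $t_1=t_2=t$, and
\begin{equation}\label{three}
(s',s'',t')\mapsto v(s'',t')-v(s',t')\quad
\text{has a local minimum at }(s_1,s_2,t).
\end{equation}
In particular $u_s(P_i)=cl^2s_i^3$ for $i=1,2$.

\smallskip
(b) $t>0$. By \eqref{three}, $-u_t$ takes the same value $V$ at $P_1$ and
$P_2$. Since we are free to decrease $t_2$, we have $v_t(P_2)\le0$, that is,
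$V\ge ck^2t^3>0$. So $u$ is $C^2$ near both points. Let $\cA_i$ be the matrix
$\cA$ for $u$ at $P_i$, and let $T_i=\tr\{\cA_i\na^2_{s,t}v(P_i)\}/b_i$. We
can write
\[
\frac{\cA_i}{b_i}=\Big(\frac{d_i}{b_i},1\Big)\otimes\Big(\frac{d_i}{b_i},1\Big)
+\frac{\det\cA_i}{b_i^2}\,(1,0)\otimes(1,0).
\]
The function in \eqref{three} has non-negative second derivative in the
direction $(d_1/b_1,\,d_2/b_2,\,1)$, and $v_{ss}(P_1)\le0\le v_{ss}(P_2)$.
Hence $T_2\ge T_1$.

On the other hand, $\cL u=0$ and \eqref{reduced} give
\[
T_2=-G(s_2)-\psi_{tt},\qquad T_1\ge-G(s_1)-\psi_{tt}.
\]
The second relation is an equality if $s_1>0$. If $s_1=0$, the two sides
differ by $-k\,v_{ss}(P_1)/b_1\ge0$. Thus $G(s_2)\le G(s_1)$, contrary to
Lemma \ref{G}.

\smallskip
(c) $t=0$. Whenever $s_i>0$, the point $P_i$ is not critical, and the
equation there reads
\[
\alpha\,v_{ss}+(l+1)\,v_{tt}=-G_0(s_i).
\]
So $(l+1)\,v_{tt}(P_2)\le-G_0(s_2)<0$. If $s_1>0$, we also get
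$(l+1)\,v_{tt}(P_1)\ge-G_0(s_1)$. Since $v_{tt}(P_2)\ge v_{tt}(P_1)$ by
\eqref{three}, this contradicts Lemma \ref{G}.

If $s_1=0$, then \eqref{three} shows that, for some $c'>0$ and all small
$s',t'$,
\[
v(s',t')-v(0,0)\le v(s_2,t')-v(s_2,0)\le-c'\,t'^{\,2}.
\]
Hence, near the origin, $\{u\ge u(0)\}$ is contained in a set of the form
$\{|y|\le C|x|^2\}$, which has density zero at the origin. But
\eqref{dens}, applied to $\{u>u(0)-\delta\}$ with $\delta\to0^+$, shows that
$\{u\ge u(0)\}$ has positive lower density there. This last contradiction
proves \eqref{claim}.
\end{proof}

\end{document}
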